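\documentclass[a4paper,11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\IG}{\mathsf{IG}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\GR}{\mathscr{R}}
\newcommand{\GL}{\mathscr{L}}
\newcommand{\GD}{\mathscr{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathbf{V}}

\title{Non-positive Curvature in Free Idempotent Generated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain four results on the maximal subgroups of free idempotent generated semigroups.
(1) Over a regular semigroup of finite depth whose $\GR$- and $\GL$-orders are unambiguous, they are fundamental groups of non-positively curved cube complexes.
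(2) Over a relatively free band, they are finite index subgroups of explicit right-angled Artin groups. This solves a problem of Dolinka.
(3) We describe the groups arising from the ideal extensions of a given completely $0$-simple semigroup, which solves a problem of Gray and Ru\v{s}kuc.
(4) Over the band of pairs of faces of a real hyperplane arrangement, one obtains the fundamental group of the complexified complement.
The first two results rest on a graph of groups decomposition over local submonoids.
\end{abstract}

\section{Introduction and statement of results}

Write $E=E(S)$ for the set of idempotents of a semigroup $S$. The \emph{free idempotent generated semigroup} $\IG(E)$ has generating set $E$, and a defining relation $e\cdot f=ef$ whenever $\{e,f\}\cap\{ef,fe\}\neq\emptyset$. It has the same biordered set of idempotents as $S$ \cite{Nam,Eas}. We denote its maximal subgroup at $e$ by $\HH(\IG(E),e)$.

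The early work on these groups gave conditions on $S$ which force them to be free \cite{Pas,NP,McE}. Brittenham, Margolis and Meakin \cite{BMM} found a non-free example. Gray and Ru\v{s}kuc \cite{GR} then showed that all groups occur, and that all finitely presented groups occur with $S$ finite. By \cite{DR} one may even take $S$ to be a band. The groups have also been computed for several particular monoids \cite{GR2,DG,EGMR}.

It is natural to look for a structure theory between the two extremes of freeness and universality. We give one under a classical condition on the ideal structure; see \cite{Bir}. Say that $S$ is \emph{unambiguous} at a $\GD$-class $D$ if, for each $a\in D$, the $\GR$-classes above $R_a$ form a chain, and so do the $\GL$-classes above $L_a$. The \emph{depth} of a regular $\GD$-class $D$ is the supremum of all $d$ for which there are idempotents $e_1>\dots>e_d$, in the natural order, with $e_d\in D$.

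\begin{thm}\label{t1}
Let $S$ be a regular semigroup which is unambiguous at a $\GD$-class $D$ of finite depth $d$, and let $e\in D$ be an idempotent. Then $\HH(\IG(E),e)$ is the fundamental group of a non-positively curved cube complex of dimension at most $d$. If $S$ is finite then the complex is compact.
\end{thm}

In particular the group is torsion-free, of cohomological dimension at most $d$. For finite $S$ it is biautomatic by \cite{NR}, and so has solvable word and conjugacy problems. Unambiguity cannot be relaxed much. The second construction of \cite{GR} produces every group from a regular semigroup of depth $2$, in which each minimal $\GR$-class lies below just two others.

For free objects the method identifies the groups exactly. Let $F_n\V$ be the free band of rank $n$ in a variety $\V$. Dolinka \cite[Problem 3]{Dol} asked for the maximal subgroups of $\IG(F_n\V)$, for all $\V$ and $n$. He proved that they are free unless $\V$ contains the variety of regular bands (defined by $xyxzx=xyzx$), and he found $\mathbb Z\oplus\mathbb Z$ over a subband of a free regular band.

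So suppose that $\V$ contains all regular bands. Let $\rho_k$ and $\lambda_k$ count the $\GR$- and $\GL$-classes in the minimal ideal of $F_k\V$, with $\rho_0=\lambda_0=1$, and put
\[
r_k=\frac{\rho_k}{k\rho_{k-1}},\qquad l_k=\frac{\lambda_k}{k\lambda_{k-1}}.
\]
We shall see that these are positive integers. Let $A_n(\V)$ be the group with
\begin{itemize}
\item $(r_k-1)(l_k-1)$ generators of \emph{support} $\{k\}$, for $1\le k\le n$;
\item $r_kl_k$ generators of \emph{support} $\{k,k+1\}$, for $1\le k<n$,
\end{itemize}
and with defining relations saying that generators with disjoint supports commute. This is a right-angled Artin group. It maps onto the symmetric group $S_n$, the generators of support $\{k\}$ going to the identity and those of support $\{k,k+1\}$ to the transposition $(k\ k{+}1)$.

\begin{thm}\label{t2}
Let $\V$ be a variety of bands containing all regular bands, let $B$ be a free band in $\V$, and let $e\in B$ involve exactly $n$ free generators. Then
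\[
\HH(\IG(B),e)\cong\ker\bigl(A_n(\V)\to S_n\bigr).
\]
\end{thm}

For the variety of all bands $\rho_k=\lambda_k=k\rho_{k-1}^2$, so $r_k=l_k$ is the sequence $1,1,2,12,576,\dots$. Thus the free band of rank $3$ gives a subgroup of index $6$ in $\mathbb Z^2*\mathbb Z$. For regular bands $r_k=l_k=1$, and $A_n(\V)$ is given by Artin's presentation of the braid group with only the commutation relations retained.

Our other two results do not assume unambiguity. The presentation for $\HH(\IG(E),e)$ in \cite{GR} has a relation for every square singularised by an idempotent of $S$. We show that an idempotent which is a product of others contributes nothing new. This leads to an answer to \cite[Problem 2]{GR}. Given a completely $0$-simple semigroup $R$, a non-zero idempotent $e\in R$, and a set $\X$ of idempotents of the translational hull $\Omega(R)$, let $H(\X)$ be the group obtained from that presentation by using only the squares singularised by members of $\X$. Section \ref{s6} expresses this in terms of the sandwich matrix of $R$.

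\begin{thm}\label{t3}
The groups $\HH(\IG(E(S)),e)$, where $S$ is an ideal extension of $R$, are precisely the groups $H(\X)$, where $\X$ is an arbitrary set of idempotents of $\Omega(R)$. If $R$ is finite then each of them arises from a finite $S$.
\end{thm}

Finally, let $\A$ be a finite arrangement of linear hyperplanes in a real vector space. Its faces form a band; see \cite{Bro}. The pairs $(f,g)$ of faces with the same linear span form a band $B(\A)$ under the product $(f,g)(f',g')=(ff',g'g)$.

\begin{thm}\label{t4}
For $e$ in the minimal ideal of $B(\A)$, the group $\HH(\IG(B(\A)),e)$ is the fundamental group of the complement of the complexification of $\A$.
\end{thm}

In particular, the braid arrangements yield the pure braid groups.

After the preliminaries in Section \ref{s2}, we establish the decomposition in Section \ref{s3}. Theorems \ref{t1} and \ref{t2} are deduced from it in Sections \ref{s4} and \ref{s5}. Theorems \ref{t3} and \ref{t4} are proved in Section \ref{s6}, which depends only on Section \ref{s21}.

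\section{Preliminaries}\label{s2}

We use \cite{How} for semigroups, \cite{SW} for graphs of groups and of spaces, and \cite{BH} for cube complexes. Arrows of a groupoid are composed from left to right, and maps and functors from right to left.

\subsection{The groupoid of a $\GD$-class}\label{s21}

Fix a regular $\GD$-class $D$ of $S$. Its $\GR$-classes will be called \emph{rows} and its $\GL$-classes \emph{columns}; they form sets $I$ and $J$. Write $j\sim i$ if the column $j$ and the row $i$ have an idempotent in common. By the Miller--Clifford theorem this is equivalent to $ab\in R_a\cap L_b$, for $a\in j$ and $b\in i$.

By Green's Lemma, $S$ acts on $J$ by partial maps: $js=L_{as}$ if $a\in j$ and $as\,\GR\,a$. Dually, $S$ acts on $I$ on the left. We have
\begin{equation}\label{link}
js\sim i\iff j\sim si,
\end{equation}
where each side includes the assertion that the action is defined. Indeed, both sides say that $asb\in R_a\cap L_b$. For $f\in E$ put
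\[
I_f=\{i: fi=i\}=\{i: i\le R_f\},\qquad J_f=\{j: jf=j\}=\{j: j\le L_f\}.
\]

Let $\G(S)=\G(S,D)$ be the groupoid with object set $I\sqcup J$, with a generator $p(j,i)\colon j\to i$ whenever $j\sim i$, and with the following relations for all $f\in E$:
\begin{itemize}
\item[$(\mathsf R_f)$] for each $j$, the arrow $b_f(j)=p(j,i)\,p(jf,i)^{-1}$ is the same for all $i\in I_f$ with $j\sim i$;
\item[$(\mathsf L_f)$] for each $i$, the arrow $a_f(i)=p(j,fi)^{-1}p(j,i)$ is the same for all $j\in J_f$ with $j\sim i$.
\end{itemize}

\begin{prop}[{\cite[Theorem 5]{GR}}]\label{pres}
For an idempotent $e\in D$, the group $\HH(\IG(E),e)$ is isomorphic to the vertex group of $\G(S,D)$ at $R_e$.
\end{prop}

To compare with the formulation in \cite{GR}, put $f_{ij}=p(j,i)^{-1}$. Then $(\mathsf R_f)$ and $(\mathsf L_f)$ are the relations of the left-right and up-down squares singularised by $f$, and the remaining relations there serve to pass from the component of $R_e$ to its vertex group. For regular $S$ the groupoid description goes back to \cite{Nam}; see also \cite{BMM}.

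\subsection{Local submonoids}

Let $M$ be a regular monoid and $D$ a $\GD$-class of $M$. For an idempotent $e$ the monoid $M_e=eMe$ is regular. The set $D\cap M_e$ is either empty or a $\GD$-class of $M_e$, whose rows and columns we identify with $I_e$ and $J_e$. So we have a groupoid $\G(M_e)$, possibly empty, and inclusion induces a functor $\iota_e\colon\G(M_e)\to\G(M)$. We need three facts.

\begin{itemize}
\item[\textsf{(M1)}] Let $e,f$ be idempotents with $fe=e$. Then $x\mapsto xf$ is an isomorphism $\sigma\colon M_e\to M_{ef}\subseteq M_f$, with inverse $x\mapsto xe$. It fixes rows and sends the column $j$ to $jf$. Since $p(j,i)=b_f(j)p(jf,i)$ for $i\in I_e$, the functors $\iota_e$ and $\iota_{ef}\sigma$ are naturally isomorphic, and they agree on arrows between rows. There is a dual statement for $x\mapsto gx$ when $eg=e$.

\item[\textsf{(M2)}] If $h,h'$ lie in a rectangular subband of $M$, then $\tau_{h,h'}(x)=h'xh'$ defines an isomorphism $M_h\to M_{h'}$. It is a composite $M_h\to M_{hh'}\to M_{h'}$ of maps of the two kinds in \textsf{(M1)}. Within one rectangular band, $\tau_{h',h''}\tau_{h,h'}=\tau_{h,h''}$. This applies in particular to the idempotents of an $\GR$-class or of an $\GL$-class.

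\item[\textsf{(M3)}] For idempotents $g,f$ the sandwich set
\[
S(g,f)=\{h\in E(M): fh=h=hg,\ ghf=gf\}
\]
is a non-empty rectangular band, which depends only on $L_g$ and $R_f$ \cite[Section 2.5]{How}.
\end{itemize}

\section{A decomposition over local submonoids}\label{s3}

Call $(M,D)$ \emph{admissible} if $M$ is a regular monoid, unambiguous at $D$, and there is a largest $d=d(M)\ge0$ for which there are idempotents $1=e_0>e_1>\dots>e_d$ with $e_d\in D$. Adjoining a new identity to the semigroup in Theorem \ref{t1} gives an admissible pair with $d(M)=d$, and does not change the groupoid. If $e\ne1$ and $M_e$ meets $D$, then $(M_e,D\cap M_e)$ is admissible and $d(M_e)<d(M)$.

If $d(M)=0$ then $D$ is a group, and $\G(M)$ is equivalent to the trivial group. For the rest of this section suppose that $d(M)\ge1$. Then $1\notin D$. For otherwise we would have $aa'=1\neq a'a$ for some $a,a'$, and the idempotents $a'^{\,m}a^m$ would form an infinite chain in $D$.

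An $\GR$-class will be called \emph{top} if it is maximal among the $\GR$-classes other than $R_1$, and lies above (or equals) some row. A chain $R_{f_1}>R_{f_2}>\cdots$ gives a chain of idempotents $f_1>f_2f_1>\cdots$ in the same $\GR$-classes. So finite depth and unambiguity imply that every row $i$ lies below exactly one top $\GR$-class $r(i)$. Dually, every column $j$ lies below exactly one top $\GL$-class $l(j)$.

Choose an idempotent $f$ in each top $\GR$-class $r$, an idempotent $g$ in each top $\GL$-class $l$, and $h\in S(g,f)$ for each pair $(l,r)$. Whenever $l$ and $r$ are given, the letters $f,g,h$ will denote these choices. Take disjoint copies
\[
\G_r=\G(M_f),\qquad \G_l=\G(M_g),
\]
with generators written $p_r(j,i)$ and $p_l(j,i)$. The maps $x\mapsto xf$ and $x\mapsto gx$ induce functors
\[
\alpha\colon\G(M_h)\to\G_r,\qquad \beta\colon\G(M_h)\to\G_l.
\]
Form a groupoid $\T$ from the disjoint union of all the $\G_r$ and $\G_l$ as follows. For every pair $(l,r)$ and every object $o$ of $\G(M_h)$ add an arrow $t_o\colon\beta(o)\to\alpha(o)$, and for every arrow $u\colon o\to o'$ of $\G(M_h)$ impose the relation
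\begin{equation}\label{stable}
\beta(u)\,t_{o'}=t_o\,\alpha(u).
\end{equation}
Thus $\T$ is the fundamental groupoid of a graph of groupoids, over the complete bipartite graph on the top classes.

If $j\in J_h$, $i\in I_h$ and $j\sim i$, then in $\G(M)$ we have
\[
p(j,gi)\,a_g(i)=p(j,i)=b_f(j)\,p(jf,i).
\]
Hence there is a functor $\Phi\colon\T\to\G(M)$ which is $\iota_f$ on $\G_r$ and $\iota_g$ on $\G_l$, and sends $t_i$ to $a_g(i)$ and $t_j$ to $b_f(j)$.

\begin{prop}\label{dec}
The functor $\Phi$ is an equivalence of groupoids.
\end{prop}

\begin{proof}
We construct a quasi-inverse $\Theta$. It sends a row $i$ to its copy in $\G_{r(i)}$, and a column $j$ to its copy in $\G_{l(j)}$.

Let $j\sim i$, and put $l=l(j)$, $r=r(i)$. From $jg=j$, $fi=i$ and $ghf=gf$ we get
\[
jf=(jh)f,\qquad gi=g(hi).
\]
By \eqref{link} we have $jf\sim i$, hence $jh\sim i$, and hence $jh\sim hi$. Relation \eqref{stable} for $u=p(jh,hi)$ allows us to put
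\[
c(j,i)=t_{hi}\,p_r(jf,hi)^{-1}=p_l(jh,gi)^{-1}\,t_{jh}.
\]
Define
\begin{equation}\label{theta}
\Theta p(j,i)=p_l(j,gi)\,c(j,i)\,p_r(jf,i).
\end{equation}
The two expressions for $c(j,i)$ give
\begin{equation}\label{two}
\Theta p(j,i)=B(j,r)\,p_r(jf,i)=p_l(j,gi)\,A(l,i),
\end{equation}
where
\[
B(j,r)=p_l(j,gi)\,p_l(jh,gi)^{-1}\,t_{jh},\qquad
A(l,i)=t_{hi}\,p_r(jf,hi)^{-1}p_r(jf,i).
\]
The idempotent $gh\in M_g$ fixes $gi$ and sends $j$ to $jh$. So, by $(\mathsf R_{gh})$ in $\G_l$, the arrow $B(j,r)$ depends only on $j$ and $r$, as the notation suggests. Dually, by $(\mathsf L_{hf})$ in $\G_r$, the arrow $A(l,i)$ depends only on $l$ and $i$.

We check that $\Theta$ respects $(\mathsf R_e)$ for every idempotent $e$. We may assume that $e\ne1$ and $I_e\ne\emptyset$. Then $R_e$, and with it every row in $I_e$, lies below a single top class $r$. For $i\in I_e$ with $j\sim i$, formula \eqref{two} gives
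\[
\Theta p(j,i)\,\Theta p(je,i)^{-1}=B(j,r)\,\bigl[p_r(jf,i)\,p_r(jef,i)^{-1}\bigr]\,B(je,r)^{-1}.
\]
The idempotent $ef\in M_f$ fixes $i$ and sends $jf$ to $jef$. So the bracket is independent of $i$, by $(\mathsf R_{ef})$ in $\G_r$. The relations $(\mathsf L_e)$ are dual, and $\Theta$ is a functor.

Next, $\Phi\Theta$ is the identity, because
\begin{align*}
\Phi\Theta p(j,i)&=p(j,gi)\,p(jh,gi)^{-1}\,b_f(jh)\,p(jf,i)\\
&=p(j,gi)\,p(jh,gi)^{-1}p(jh,i)=p(j,gi)\,a_g(i)=p(j,i).
\end{align*}

Finally, for each object $o$ of $\T$ define $\eta_o\colon\Theta\Phi(o)\to o$ by
\[
\eta_i=1,\quad \eta_j=B(j,r)\quad\text{on }\G_r;\qquad
\eta_j=1,\quad \eta_i=A(l,i)^{-1}\quad\text{on }\G_l.
\]
By \eqref{two}, $\eta$ is natural with respect to the generators of $\G_r$ and $\G_l$. For $j\in J_h$ we have $B(j,r)=t_j$, and therefore
\[
\Theta\Phi(t_j)\,\eta_{\alpha(j)}=B(j,r)\,B(jf,r)^{-1}\,B(jf,r)=t_j=\eta_{\beta(j)}\,t_j.
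\]
The arrows $t_i$ are treated dually. Hence $\eta$ is a natural isomorphism from $\Theta\Phi$ to the identity.
\end{proof}

\section{Construction of the cube complex}\label{s4}

We now realise the decomposition geometrically. The same local submonoid may be glued in several times by different isomorphisms, so the construction has to be free of choices.

Recall that a cube complex is non-positively curved if its vertex links are flag complexes. A cubical map between such complexes is a \emph{local isometry} if it embeds each link as a full subcomplex. We write $\Pi Z$ for the fundamental groupoid of $Z$ on its set of vertices, and allow $Z$ to be disconnected or empty.

\begin{prop}\label{cube}
To every admissible pair $(M,D)$ one can assign the following data, naturally with respect to isomorphisms of pairs.
\begin{itemize}
\item[\textup{\textsf{(Z1)}}] A non-positively curved cube complex $Z(M)$ of dimension at most $d(M)$, finite if $M$ is finite, and an equivalence $\Psi\colon\G(M)\to\Pi Z(M)$.
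\item[\textup{\textsf{(Z2)}}] For each idempotent $e$, a local isometry $\zeta^R_e\colon Z(M_e)\to Z(M)$, such that $\zeta^R_e\Psi=\Psi\iota_e$ on rows and on arrows between rows, and $\zeta^R_e=\zeta^R_{e'}Z(\tau_{e,e'})$ whenever $e\,\GR\,e'$.
\item[\textup{\textsf{(Z3)}}] Local isometries $\zeta^L_e$ with the dual properties, for columns and $\GL$.
\end{itemize}
Here $Z(M_e)$ is empty if $M_e$ does not meet $D$.
\end{prop}

\begin{proof}
If $d(M)=0$ take a point. Otherwise we use induction on $d(M)$, so that the data are available for all $M_e$ with $e\ne1$. We keep the notation of Section \ref{s3}.
\smallskip

\emph{The complex.} For a top class $r$, identify the complexes $Z(M_f)$, over all idempotents $f\in r$, by means of the maps $Z(\tau_{f,f'})$. This is consistent by \textsf{(M2)}; call the result $Z_r$. Define $Z_l$ dually. Using \textsf{(M3)}, define $Z_{lr}$ in the same way from the complexes $Z(M_h)$ with $h\in S(g,f)$. Put
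\[
\hat\alpha=\zeta^L_{hf}\,Z(x\mapsto xf)\colon Z_{lr}\to Z_r,\qquad
\hat\beta=\zeta^R_{gh}\,Z(x\mapsto gx)\colon Z_{lr}\to Z_l,
\]
where $\zeta^L_{hf}$ is formed in $M_f$ and $\zeta^R_{gh}$ in $M_g$.

We claim that $\hat\alpha$ does not depend on the choices. The isomorphism $\tau_{f,f'}$ sends $xf$ to $xf'$ for $x\in M_h$, so a change of $f$ is covered by naturality. Now let $h'$ be another element of $S(g,f)$. Then $hh'f=hgh'f=hgf=hf$, and likewise $h'hf=h'f$. So $hf\,\GL\,h'f$, and for $x\in M_h$ we have
\[
\tau_{h,h'}(x)f=h'xhh'f=h'xf=\tau_{hf,h'f}(xf).
\]
The claim follows from \textsf{(Z3)} in $M_f$. The map $\hat\beta$ is dual.

Let $Z(M)$ be the disjoint union of all the $Z_r$ and $Z_l$, with a cylinder $Z_{lr}\times[0,1]$ attached for each pair $(l,r)$, by $\hat\beta$ at $0$ and by $\hat\alpha$ at $1$. Both maps are local isometries. So the link of a vertex in $Z(M)$ is obtained from its link in $Z_r$ or $Z_l$ by attaching cones over full subcomplexes. This yields a flag complex in which the old link is full. Hence $Z(M)$ is non-positively curved, and the inclusions of $Z_r$ and $Z_l$ are local isometries. The assertions about dimension and finiteness are clear.
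\smallskip

\emph{The equivalence.} By \textsf{(Z2)} in $M_g$, the functors $\Psi\beta$ and $\hat\beta\Psi$ agree on the full subgroupoid of $\G(M_h)$ on the rows. Every component contains a row, so there is a unique natural isomorphism $\mu\colon\Psi\beta\Rightarrow\hat\beta\Psi$ which is the identity on rows. Dually there is a natural isomorphism $\nu\colon\hat\alpha\Psi\Rightarrow\Psi\alpha$ which is the identity on columns.

Define $\Xi\colon\T\to\Pi Z(M)$ to be the inductively given equivalence on each $\G_r$ and $\G_l$, and put $\Xi(t_o)=\mu_o\,s_o\,\nu_o$, where $s_o$ is the segment $\{\Psi(o)\}\times[0,1]$. By van Kampen's theorem, $\Pi Z(M)$ is the fundamental groupoid of the graph of groupoids with edge functors $\hat\alpha,\hat\beta$. This graph of groupoids is obtained from the one defining $\T$ by replacing the groupoids by equivalent ones and the edge functors by naturally isomorphic ones. So $\Xi$ is an equivalence. By Proposition \ref{dec}, so is $\Psi=\Xi\Theta$.

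It remains to see that $\Psi$ is independent of the choices. We have $\mu_{hi}=1$ and $\nu_{jh}=1$. Hence $\Xi c(j,i)$ is the class of paths in the cylinder which run from $(\Psi(hi),0)$ to $(\Psi(jh),1)$ and project to $\Psi p(jh,hi)^{-1}$. So, by \eqref{theta}, $\Psi p(j,i)$ is determined by the images of
\[
p(j,gi)\ \text{ in }\Pi Z_l,\qquad p(jh,hi)\ \text{ in }\Pi Z_{lr},\qquad p(jf,i)\ \text{ in }\Pi Z_r.
\]
The maps $\tau_{g,g'}$, $\tau_{h,h'}$ and $\tau_{f,f'}$ carry these three generators to $p(j,g'i)$, $p(jh',h'i)$ and $p(jf',i)$. For the middle one, note that $jhh'=jghfh'=jgfh'=jh'$, and dually $h'hi=h'i$. Thus $\Psi$ is independent of the choices.
\smallskip

\emph{The local isometries.} Let $\zeta^R_1$ be the identity. If $e\ne1$ and $M_e$ meets $D$, let $r$ be the top class above $R_e$, and let $\zeta^R_e$ be the composite
\[
Z(M_e)\xrightarrow{Z(x\mapsto xf)}Z(M_{ef})\xrightarrow{\ \zeta^R_{ef}\ }Z_r\subseteq Z(M).
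\]
It is a local isometry, and by naturality it does not depend on $f\in r$. If $e\,\GR\,e'$ then $ef\,\GR\,e'f$, so the last condition in \textsf{(Z2)} is inherited from $M_f$. The transformation $\eta$ of Proposition \ref{dec} is the identity on the rows of $\G_r$. Hence $\Theta\iota_f$ is the canonical functor $\G_r\to\T$ on arrows between rows. Together with \textsf{(M1)} and \textsf{(Z2)} for $M_f$, this gives $\zeta^R_e\Psi=\Psi\iota_e$ on such arrows. The maps $\zeta^L_e$ are dual.

None of the data depend on choices, so they are natural with respect to isomorphisms. This completes the induction.
\end{proof}

Theorem \ref{t1} now follows from Propositions \ref{pres} and \ref{cube}: take the component of $Z(S^1)$ containing $\Psi(R_e)$.

Local isometries are injective on fundamental groups \cite[II.4.14]{BH}. So \textsf{(Z2)} also shows that all the functors $\iota_e$ are faithful, and that Proposition \ref{dec} describes a graph of groups with injective edge maps.

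\section{Relatively free bands}\label{s5}

In this section we prove Theorem \ref{t2}. Since $\V$ contains the left and right regular bands, words which are equal in $\V$ have the same letters, the same order of first occurrences, and the same order of last occurrences. The $\GD$-class of an element $w$ is a rectangular band, determined by its set of letters, or \emph{content}, $c(w)$. Only elements with content inside $c(e)$ act on the $\GD$-class of $e$. So we may assume that $B=F_n\V$, on a set $X$ of $n$ letters, and that $D$ is its minimal ideal. Put $M=B^1$ and $c(1)=\emptyset$.

\begin{lemma}\label{top}
The pair $(M,D)$ is admissible. If $c(u)=C$ and $|C|=k<n$, then the top $\GR$-classes of $M_u$ are its $\GR$-classes of content $C\cup\{x\}$ with $x\in X\setminus C$, and there are $r_{k+1}$ of them for each $x$. Dually, there are $l_{k+1}$ top $\GL$-classes for each $x$.
\end{lemma}

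\begin{proof}
Suppose that $R_v$ and $R_{v'}$ lie above $R_w$, so that $vw=w=v'w$. Then $c(v)$ and $c(v')$ are initial segments of the order of first occurrences in $w$. Say $\emptyset\ne c(v)\subseteq c(v')$. Apply an endomorphism of $B$ which fixes the letters of $c(v')$ and sends all other letters into $c(v')$. We get $vw'=v'w'$ with $c(w')\subseteq c(v')$, whence $R_{v'}=R_{v'w'}\le R_v$. This and its dual prove unambiguity. They also show that $R_v=R_{v'}$ if $c(v)=c(v')$. Contents increase strictly down a chain of idempotents, so $(M,D)$ is admissible.

By considering prefixes of a word for $w$, we conclude that exactly one $\GR$-class with content of each size $0,1,\dots,|c(w)|$ lies above $R_w$. The $\GR$-classes of $M_u$ correspond to those of $M$ below $R_u$, so the top ones are as stated. By \textsf{(M2)} and the symmetry among the letters, their number for a given $x$ depends only on $k$; call it $m$. Count the $\GR$-classes of content $C\cup\{x\}$ according to the class of content size $k$ above them. This gives $\rho_{k+1}=(k+1)\rho_k m$, that is, $m=r_{k+1}$.
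\end{proof}

All the groupoids $\G(M_u)$ are connected. So we may replace them by groups, and functors up to natural isomorphism by homomorphisms up to conjugacy. By \textsf{(M2)}, the groupoids $\G(M_u)$ with $c(u)=C$ are identified with one another. Let $H_C$ be their vertex group. We wish to compute $H_\emptyset$.

Abbreviate $C\cup\{x\}$ to $Cx$. If $v<u$, $c(u)=C$ and $c(v)=Cx$, then $M_v\subseteq M_u$ induces a homomorphism
\[
\iota_{C,x}\colon H_{Cx}\to H_C.
\]
Up to conjugacy this depends only on $C$ and $x$. For fixed $u$, independence of $v$ follows from \textsf{(M1)} and \textsf{(M2)} in $M_u$. Independence of $u$ holds because $\tau_{u,u'}$ restricts on $M_v$ to $\tau_{v,v'}$, where $v'=u'vu'$. Indeed $v'v=u'v$ and $vv'=vu'$, since $M$ is a band.

Let $|C|=k<n$, and apply Proposition \ref{dec} to $M_u$. If $f$ and $g$ have contents $Cx$ and $Cy$, we may take $h=fg$, which has content $C\cup\{x,y\}$. The top classes of content $Cx$ span a complete bipartite graph with parts of sizes $r_{k+1}$ and $l_{k+1}$. On it all the groups are $H_{Cx}$, and all the edge maps are identities up to conjugacy. Contract a spanning tree in each of these graphs. We find that $H_C$ is the fundamental group of the following graph of groups.
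\begin{itemize}
\item[\textsf{(G1)}] There is a vertex for each $x\in X\setminus C$. Its group is $H_{Cx}$, included in $H_C$ by $\iota_{C,x}$.
\item[\textsf{(G2)}] At $x$ there are $(r_{k+1}-1)(l_{k+1}-1)$ loops, with group $H_{Cx}$ and identity edge maps.
\item[\textsf{(G3)}] For each ordered pair $(x,y)$ with $x\ne y$ there are $r_{k+1}l_{k+1}$ edges from $x$ to $y$, with group $H_{Cxy}$ and edge maps $\iota_{Cx,y}$ and $\iota_{Cy,x}$.
\end{itemize}

We now find the same pattern in $A_n(\V)$. Let $A^{(k)}$ be the right-angled Artin group on the generators with support inside $\{k+1,\dots,n\}$. It is the fundamental group of its Salvetti complex, which has one vertex and a cube for each set of pairwise commuting generators. Through its map to $S_n$ it acts on the orderings $(x_{k+1},\dots,x_n)$ of $X\setminus C$, by permuting positions. The action is transitive, because all $r_ml_m\ge1$. Let $Y_C$ be the corresponding covering of the Salvetti complex, whose vertices are these orderings, and put $P_C=\pi_1(Y_C)$. Thus
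\[
P_\emptyset=\ker\bigl(A_n(\V)\to S_n\bigr),\qquad P_X=1.
\]

No two generators of $A^{(k)}$ whose supports contain $k+1$ commute. Delete from $Y_C$ the open cubes involving any of them. What is left has one component for each value $x$ of $x_{k+1}$, and this component is a copy of $Y_{Cx}$. Let $\kappa_{C,x}\colon P_{Cx}\to P_C$ be induced by its inclusion.

The deleted cubes form cylinders. A generator of support $\{k+1\}$ fixes all orderings and commutes with all of $A^{(k+1)}$. So for each $x$ it gives a cylinder $Y_{Cx}\times[0,1]$, with both ends attached by the identity. A generator of support $\{k+1,k+2\}$ commutes with precisely those other generators which lie in $A^{(k+2)}$. So for each ordered pair $(x,y)$ it gives a cylinder $Y_{Cxy}\times[0,1]$, joining the orderings which begin with $x,y$ to those which begin with $y,x$. Hence \textsf{(G1)}--\textsf{(G3)} hold with $P,\kappa$ in place of $H,\iota$.

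To finish, we construct isomorphisms $\theta_C\colon H_C\to P_C$ such that $\theta_C\,\iota_{C,x}$ is conjugate to $\kappa_{C,x}\,\theta_{Cx}$ for all $x\notin C$. We use downward induction on $|C|$, starting from $H_X=P_X=1$. Suppose that this has been done for all sets larger than $C$. Then the maps $\theta_{Cx}$ and $\theta_{Cxy}$ identify the vertex and edge groups of the two graphs of groups, and they respect the edge maps up to conjugacy. Conjugating an edge map changes neither the fundamental group nor the conjugacy classes of the inclusions of the vertex groups. So we obtain $\theta_C$ as required. The isomorphism $\theta_\emptyset$ proves Theorem \ref{t2}.

For completeness we record the answer when $\V$ does not contain all regular bands. Then $\V$ consists of left seminormal bands or of right seminormal bands, and the group is free by \cite{Dol}. The rank formula in the proof given there yields $(n-1)^2$ if $\V$ contains all rectangular bands, and $0$ otherwise.

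\section{Ideal extensions and hyperplane arrangements}\label{s6}

We return to an arbitrary semigroup $S$ with a regular $\GD$-class $D$. Both constructions in \cite{GR} end by listing the idempotents of the semigroup generated, in order to check that no unwanted relations appear. The following lemma shows that such relations never appear.

\begin{lemma}\label{gen}
If an idempotent $w$ is a product $f_1\cdots f_m$ of idempotents, then $(\mathsf R_w)$ and $(\mathsf L_w)$ are consequences of the relations $(\mathsf R_{f_t})$ and $(\mathsf L_{f_t})$, $1\le t\le m$.
\end{lemma}

\begin{proof}
Work in the groupoid defined by the latter relations. Let $f$ be one of the $f_t$, and suppose that $jf\sim i$. Then $b_f(j)=p(j,fi)\,p(jf,fi)^{-1}$ and $a_f(i)=p(jf,fi)^{-1}p(jf,i)$, so that
\begin{equation}\label{slide}
b_f(j)\,p(jf,i)=p(j,fi)\,a_f(i).
\end{equation}
Now suppose that $jw\sim i$. By \eqref{link} we have $jf_1\cdots f_t\sim f_{t+1}\cdots f_mi$ for every $t$. Applying \eqref{slide} $m$ times gives $b(j)\,p(jw,i)=p(j,wi)\,a(i)$, where
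\[
b(j)=b_{f_1}(j)\cdots b_{f_m}(jf_1\cdots f_{m-1}),\qquad
a(i)=a_{f_1}(f_2\cdots f_mi)\cdots a_{f_m}(i).
\]
Let $i\in I_w$ and $j\sim i$. Using this equation for the columns $j$ and $jw$ we get
\[
b(j)\,p(jw,i)=p(j,i)\,a(i),\qquad b(jw)\,p(jw,i)=p(jw,i)\,a(i).
\]
Therefore $p(j,i)\,p(jw,i)^{-1}=b(j)\,b(jw)^{-1}$, which does not depend on $i$. This is $(\mathsf R_w)$, and $(\mathsf L_w)$ is dual.
\end{proof}

\subsection*{Proof of Theorem \ref{t3}}

Write $R=\mathcal M^0[G;I,J;(q_{ji})]$ and $D=R\setminus\{0\}$, so that $j\sim i$ means $q_{ji}\ne0$. An element $\varepsilon$ of $\Omega(R)$ acts by
\[
\varepsilon(i,x,j)=(\varepsilon i,u_ix,j),\qquad (i,x,j)\varepsilon=(i,xv_j,j\varepsilon).
\]
Here $i\mapsto\varepsilon i$ and $j\mapsto j\varepsilon$ are partial maps, $u_i,v_j\in G$, and the only constraint is
\[
q_{j,\varepsilon i}\,u_i=v_j\,q_{j\varepsilon,i}\qquad(i\in I,\ j\in J),
\]
undefined expressions being read as $0$. The element $\varepsilon$ is idempotent precisely when both partial maps fix their images pointwise, and $u_i=1$, $v_j=1$ on those images. The group $H(\X)$ is the vertex group at $R_e$ of the groupoid with generators $p(j,i)$ and relations $(\mathsf R_\varepsilon)$, $(\mathsf L_\varepsilon)$ for $\varepsilon\in\X$.

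If $S$ is an ideal extension of $R$, then $D$ is a $\GD$-class of $S$, and $S$ acts on it through a homomorphism $S\to\Omega(R)$. Let $\X$ be the image of $E(S)$. Then $\HH(\IG(E(S)),e)\cong H(\X)$ by Proposition \ref{pres}.

Conversely, let $\X$ be given. Regard $R$ as an ideal of $\Omega(R)$, and put $S=R\cup\langle\X\rangle$. This is an ideal extension of $R$, and it is finite if $R$ is. An idempotent of $R$ fixes at most one row and one column, so its relations are vacuous. Every other idempotent of $S$ is a product of members of $\X$. So Lemma \ref{gen} and Proposition \ref{pres} give $\HH(\IG(E(S)),e)\cong H(\X)$. \qed

\subsection*{Proof of Theorem \ref{t4}}

A face $f$ of $\A$ is determined by its signs $f_K\in\{+,-,0\}$, for $K\in\A$. The product is given by $(fg)_K=f_K$ if $f_K\ne0$, and $(fg)_K=g_K$ otherwise. Consider the groupoid whose objects are the chambers, which has a generator for each ordered pair of adjacent chambers, and in which any two minimal galleries with the same initial and terminal chambers are equal. By a theorem of Salvetti \cite{Sal}, due to Deligne \cite{Del} for simplicial arrangements, its vertex group is the fundamental group of the complexified complement.

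The minimal ideal of $B(\A)$ consists of the pairs of chambers, so its rows and its columns are both indexed by chambers. If $f$ and $g$ have the same span then $(f,g)=(f,f)(g,g)$. So by Lemma \ref{gen} we need only the relations of the elements $(f,f)$, which act on both rows and columns by $C\mapsto fC$. Contract the arrows $p(C,C)$, and write $[C,C']$ for the image of $p(C,C')$. The relations become
\begin{align*}
[C,C']&=[C,fC]\,[fC,C']&&\text{if } fC'=C',\\
[C,C']&=[C,fC']\,[fC',C']&&\text{if } fC=C.
\end{align*}
In both cases every sign of the middle chamber agrees with that of $C$ or of $C'$, so this chamber lies on a minimal gallery from $C$ to $C'$. Hence the relations hold when $[C,C']$ is interpreted as the class of the minimal galleries.

Conversely, suppose that a minimal gallery from $C$ ends with $C'',C'$, and let $f$ be the common facet of these two chambers. Then $fC=C''$ and $fC'=C'$, so $[C,C']=[C,C'']\,[C'',C']$. By induction, $[C,C']$ equals the product of the steps of any minimal gallery from $C$ to $C'$. So the two groupoids are isomorphic. \qed

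\section{Concluding remarks}

For finite $R$, Theorem \ref{t3} gives a computable finite list of finite presentations. The groups on the list cannot be identified effectively.

\begin{corollary}
No algorithm decides, for a finite $0$-simple semigroup $R$ and a non-zero idempotent $e\in R$, whether $\HH(\IG(E(S)),e)$ is trivial for some ideal extension $S$ of $R$.
\end{corollary}

\begin{proof}
Let $\X$ be the set of all idempotents of $\Omega(R)$. The group $H(\X)$ is on the list and is a quotient of every group on it, so the question is whether $H(\X)=1$.

Given a finite connected simplicial complex $\Delta$, let $I$ and $J$ be copies of its set of simplices, let $G=1$, and let $j\sim i$ mean $i\subseteq j$. Send $p(j,i)$ to the edge from $j$ to $i$ in the barycentric subdivision, or to the constant path if $i=j$. Every relation comes from a square with $i,k\subseteq j\cap l$, so it holds in the edge-path groupoid.

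Conversely, let $i\subsetneq k\subsetneq l$. Let $\varepsilon x$ be the smallest of $i,k$ which contains $x$, and let $y\varepsilon$ be the largest of $i,k$ which is contained in $y$, whenever these exist. Then $\varepsilon x\subseteq y$ if and only if $x\subseteq y\varepsilon$, so $\varepsilon\in\X$. From $(\mathsf R_\varepsilon)$ we get $p(l,i)=p(l,k)\,p(k,k)^{-1}p(k,i)$. After the arrows $p(k,k)$ are contracted, these are the defining relations of the edge-path groupoid. Thus $H(\X)\cong\pi_1(\Delta)$, whose triviality is undecidable by the Adian--Rabin theorem.
\end{proof}

The argument for unambiguity in Lemma \ref{top} applies equally to the free objects in any variety of completely regular semigroups containing the regular bands. So Theorem \ref{t1} covers these too.

Theorem \ref{t1} does not say which cubical groups occur. The groups in Theorem \ref{t2} lie in right-angled Artin groups, and hence are linear and residually finite. In general the subgroups of $S$ act on its local submonoids and twist the gluing maps, and we have not been able to settle the following.

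\begin{problem}
If $S$ is finite in Theorem \ref{t1}, does $\HH(\IG(E),e)$ have a finite index subgroup which embeds in a right-angled Artin group?
\end{problem}

Our results concern only the regular elements of $\IG(E)$. By \cite{DGR}, its word problem can be unsolvable even when those of all its maximal subgroups are solvable.

\begin{problem}
Does $\IG(E)$ have solvable word problem when $E$ comes from a finite regular semigroup which is unambiguous at every $\GD$-class?
\end{problem}

\end{document}
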